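# One interior lattice point forces finite generation and saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinert proved that if the value semigroup of an ample line bundle on a flag variety is finitely generated and saturated, then its Newton–Okounkov body has exactly one interior lattice point precisely when the bundle is anticanonical, and that the polar dual is then a lattice polytope. We show that in the anticanonical case the hypothesis follows from the conclusion. On any normal projective variety, a single interior lattice point of the anticanonical body forces the value semigroups of *all* divisors, including the multigraded ones, to be finitely generated and saturated. When $-K_X$ is big, the converse also holds. The main tool is an unconditional theorem: every interior lattice point of the body of $D$ is the value of a section of $K_X+D$. As an application, the global value semigroup of a Bott–Samelson variety for a reduced word and the horizontal flag is always saturated.

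## 1. Introduction

### 1.1 Setting

Let $X$ be a normal complex projective variety of dimension $d\ge1$. A *full valuation* is a surjective valuation $v:\mathbb C(X)^\times\to M$, trivial on $\mathbb C^\times$, where $M\cong\mathbb Z^d$ carries an arbitrary total group order. We fix one.

Divisors are Weil divisors and need not be $\mathbb Q$-Cartier. A divisor is *big* if some positive multiple is linearly equivalent to a very ample divisor plus an effective one. For a $\mathbb Q$-divisor $D$ put $H^0(D)=\{f:\operatorname{div}f+D\ge0\}\cup\{0\}$ and
$$S(D)=v\big(H^0(D)\setminus0\big),\qquad \Gamma(D)=\{(m,u):m\ge0,\ u\in S(mD)\},\qquad \Delta(D)=\overline{\bigcup_{m\ge1}\tfrac1mS(mD)}.$$
Thus $\Delta(D)\subset M_{\mathbb R}$ is the Newton–Okounkov body. For a finitely generated group $\Lambda$ of divisors put
$$\Gamma_\Lambda=\{(D,u)\in\Lambda\oplus M: u\in S(D)\}.$$
We write **fs** for "finitely generated and saturated". By Gordan's lemma, a submonoid of a lattice is fs exactly when it is the set of lattice points of a rational polyhedral cone.

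The valuation extends canonically to nonzero rational $d$-forms. Choose $f_1,\dots,f_d$ whose values form a basis of $M$, and set
$$v(g\,d\log f_1\wedge\dots\wedge d\log f_d)=v(g).$$
This is independent of the choice (Lemma 2). **We always take $K_X=\operatorname{div}\omega_0$ with $v(\omega_0)=0$.** Any other canonical divisor changes $\Delta(-K_X)$ only by a lattice translation. With this normalization,
$$S(K_X+D)=\{v(\omega):\omega\neq0,\ \operatorname{div}\omega+D\ge0\}.$$

### 1.2 Previous results

**Theorem (Steinert [St1]).** *Let $\mathcal L_\lambda$ be ample on $G/P$ and assume that its value semigroup is fs. Then $\Delta(\lambda)$ has exactly one interior lattice point $p$ if and only if $\mathcal L_\lambda$ is anticanonical. In that case the polar dual $(\Delta(\lambda)-p)^*$ is a lattice polytope.*

Steinert uses valuations on the section ring. Dividing by powers of a fixed section gives our setting, up to a lattice translation of the body.

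Steinert later showed [St2] that in a normal toric degeneration of a polarized Gorenstein Fano variety, the limit is anticanonically polarized if and only if the original variety is. One direction goes back to Alexeev and Brion [AB, Theorem 3.8]. All these results presuppose the fs property, or the normal toric degeneration that it produces [An].

That property is the hard one to verify.

* For particular valuations on flag and Schubert varieties it comes from crystal bases [Ka, FO].
* For birational sequences, Fang, Fourier and Littelmann [FFL] take it as a hypothesis, and note that saturation can fail.
* For Bott–Samelson varieties with the horizontal flag, Merz, Schmitz and Seppänen [MSS] prove finite generation of the global semigroup. They obtain saturation when all Zariski decompositions of integral effective divisors are integral, and they point out the need for a criterion for saturation.
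* On klt log Fano varieties, the minimal model program gives finite generation for real valuations that are monomial log canonical places of special complements [LXZ, XZ]. See [SV] for log canonical places of maximal rational rank. These criteria require a globally log canonical complement.

For an arbitrary valuation, the general theory [KK, LM] says that a rational interior point of $\Delta(D)$ becomes a value after passing to an unspecified multiple of $D$. Küronya and Lozovanu [KL] deduce jet separation for $K_X+D$ from large simplices inside infinitesimal bodies. See [Lu] for extensions.

### 1.3 New results

**Theorem A.** *For every normal projective $X$, every full valuation, and every $\mathbb Q$-divisor $D$,*
$$\operatorname{int}\Delta(D)\cap M\ \subseteq\ S(K_X+\lceil D\rceil).$$
*In particular, $\Delta(D)$ has at most $h^0(K_X+\lceil D\rceil)$ interior lattice points, and the only possible interior lattice point of $\Delta(-K_X)$ is $0$.*

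**Theorem B (main theorem).** *Let $X$ be a normal projective variety with $-K_X$ big, and let $v$ be any full valuation. The following are equivalent.*

* **(a)** *$\Delta(-K_X)$ has an interior lattice point.*
* **(b)** *$\Gamma(-rK_X)$ is fs for some $r\ge1$.*
* **(c)** *$\Gamma_\Lambda$ is fs for every finitely generated group $\Lambda$ of divisors.*

*If they hold, then:*

1. *For every divisor $D$, the semigroup $\Gamma(D)$ is fs, and*
$$\Delta(D)\cap M=S(D),\qquad \operatorname{int}\Delta(D)\cap M=S(K_X+D).$$
2. *If $K_X\in\Lambda$, there are finitely many integral linear forms $\ell_i$ on $\Lambda\oplus M$, with $\ell_i(-K_X,0)=1$, such that for all $D\in\Lambda$*
$$\Delta(D)=\{u:\ell_i(D,u)\ge0\text{ for all }i\}.$$
3. *The polar dual $\Delta(-K_X)^*$ is a lattice polytope with primitive vertices.*

There is no hypothesis on the singularities of $X$, and bigness of $-K_X$ is automatic under (a). Condition (a) does not assume that the body is a polytope. It can be certified by exhibiting finitely many sections. The main novelty is that (a) implies (b) and (c), and hence that (b) implies (c). The implication (b)⇒(a) and statement 3 extend the results of [AB, St1, St2] beyond Gorenstein Fano varieties.

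Now let $X=G/P$, with $G$ semisimple and simply connected, and let $\kappa$ be the anticanonical weight. Trivialize each $\mathcal L_\lambda$ on the open cell $U^-P/P\cong\mathbb A^d$, and write $S(\lambda),\Gamma(\lambda),\Delta(\lambda)$ for the resulting objects. Let $\eta$ be a nowhere vanishing $d$-form on the cell, and put $p=v(\eta)$.

**Theorem C.** *Let $v$ be any full valuation on $G/P$.*

1. *For every $\lambda$ we have $\operatorname{int}\Delta(\lambda)\cap M\subseteq p+S(\lambda-\kappa)$. Equality holds if $\mathcal L_\lambda$ is ample and $\Gamma(\lambda)$ is fs.*
2. *The following are equivalent: $\Delta(\kappa)$ has an interior lattice point; $\Gamma(r\kappa)$ is fs for some $r\geq 1$; the global semigroup $\{(\lambda,u):u\in S(\lambda)\}$ is fs.*
3. *In that case equality holds in part 1 for all $\lambda$, the body $\Delta(\lambda)$ has exactly one interior lattice point if and only if $\lambda=\kappa$, and $(\Delta(\kappa)-p)^*$ is a lattice polytope.*

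Since $h^0(\mathcal L_{\lambda-\kappa})=1$ only for $\lambda=\kappa$, Theorem C contains Steinert's theorem. Our next result removes the integrality hypothesis from the saturation theorem of [MSS].

**Theorem D.** *Let $Z$ be the Bott–Samelson variety of a reduced word, and let $v$ be the valuation of the horizontal flag. Then the global value semigroup of $Z$ is fs. More generally, conditions (a)–(c) hold for every normal projective variety $X$ with a birational morphism $Z\to X$.*

This covers all Schubert varieties in $G/P$, and the proof does not use canonical bases.

Section 7 shows that the statements are sharp. In particular, neither finite generation nor saturation can simply be deleted from Steinert's theorem.

## 2. Preliminaries

We use the following standard facts [KK, LM, Bo].

**(F1)** The residue field of $v$ is $\mathbb C$, by Abhyankar's inequality. Hence a finite-dimensional space $W\subset\mathbb C(X)$ has a basis with pairwise distinct values. For any such basis, these values make up $v(W\setminus0)$. In particular $\#S(D)=h^0(D)$.

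**(F2)** The set $\Delta(D)$ is compact and convex. It has nonempty interior exactly when $D$ is big. If $D$ is ample, its volume is $D^d/d!$.

**(F3)** We have $\Delta(D)+\Delta(D')\subseteq\Delta(D+D')$ and $\Delta(mD)=m\Delta(D)$ for $m\geq 1$. Replacing $D$ by $D+\operatorname{div}f$ translates $S(D)$ and $\Delta(D)$ by $-v(f)$.

**(F4)** Let $\Sigma$ be a submonoid of a lattice, and let $z$ be a rational interior point of the closed cone spanned by $\Sigma$. Then a positive multiple of $z$ lies in $\Sigma$. Indeed, a convex set and its closure have the same interior. So $z$ is a nonnegative combination of finitely many elements of $\Sigma$, and the coefficients can be taken rational.

A *resolution* will mean a birational morphism from a smooth projective variety.

**Lemma 1.** *Let $\Phi\subset\mathbb C(X)^\times$ be finite. There are a resolution $Y\to X$, a closed point $y\in Y$, and local coordinates $x_1,\dots,x_d$ at $y$ such that:*

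* *$v$ vanishes on the units of $\mathcal O_{Y,y}$;*
* *the $v(x_i)$ form a basis of $M$;*
* *each element of $\Phi$ is a unit times a Laurent monomial in the $x_i$.*

*Proof.* Enlarge $\Phi$ so that its values generate $M$. By Hironaka's theorem, choose $Y$ on which the union of the supports of the divisors $\operatorname{div}f$, $f\in\Phi$, has simple normal crossings. Let $y$ be the centre of $v$ on $Y$. It is a closed point by (F1), and units at $y$ have value $0$.

Choose coordinates so that the components through $y$ are among the divisors $\{x_i=0\}$. Each $f\in\Phi$ is then a unit times a monomial. So the $d$ elements $v(x_i)$ generate $M\cong\mathbb Z^d$, and they form a basis. ∎

**Lemma 2.** *If the values of $f_1,\dots,f_d$ form a basis of $M$, then $\theta_f=d\log f_1\wedge\dots\wedge d\log f_d$ is nonzero. For two such tuples $f$ and $g$ we have $v(\theta_f/\theta_g)=0$.*

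*Proof.* Apply Lemma 1 to both tuples. Write $f_i=\epsilon_i\prod_jx_j^{a_{ij}}$ with $\epsilon_i$ a unit. Then $\det(a_{ij})=\pm1$, and
$$d\log f_i=\sum_j\Big(a_{ij}+\frac{x_j}{\epsilon_i}\frac{\partial\epsilon_i}{\partial x_j}\Big)\,d\log x_j .$$
So $\theta_f/\theta_x$ is regular at $y$ and equals $\pm1$ there. It is therefore a unit. The same holds for $\theta_g/\theta_x$. ∎

We also use Kawamata–Viehweg vanishing [La, Theorem 9.1.18]: *if $Y$ is smooth and projective, and $L$ is a nef and big $\mathbb Q$-divisor with simple normal crossing support, then $H^1(Y,\omega_Y(\lceil L\rceil))=0$.*

## 3. Proof of Theorem A

The proof applies the classical method of lifting residues by a vanishing theorem, one member of a flag at a time.

We use induction on $d$, for all $X$, $v$ and $D$ simultaneously. The induction starts at $d=0$, where $M=0$, top forms are constants, and the statement is trivial.

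Let $d\ge1$. By (F3) and surjectivity of $v$, we may assume that the interior lattice point is $0$. Let $W$ be the finite-dimensional space of rational $d$-forms $\omega$ with $\operatorname{div}_X\omega+\lceil D\rceil\ge0$, together with $0$. We must find $\omega\in W$ with $v(\omega)=0$.

**Step 1: reduction to a flag valuation.** Let $\Phi$ consist of the following functions:

* finitely many elements of some $H^0(mD)$ whose values contain $0$ in the interior of their convex hull, which exist by (F4);
* functions $f_1,\dots,f_d$ whose values form a basis of $M$;
* the ratios $\omega_j/\theta_f$, where $(\omega_j)$ is a basis of $W$, possibly empty, with distinct values.

Apply Lemma 1, and identify $M$ with $\mathbb Z^d$ by $v(x_i)=e_i$. Let $v'$ be the full valuation that sends an element of $\mathcal O_{Y,y}$ to the lexicographically smallest exponent in its Taylor series.

Then $v'=v$ on $\Phi$. Hence $0$ is also interior to the body of $D$ for $v'$. Moreover $v'(\omega_j)=v(\omega_j)$ for all $j$. These values are distinct, so $v'(W\setminus0)=v(W\setminus0)$. We may therefore replace $v$ by $v'$.

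The first coordinate of $v$ is now $\operatorname{ord}_E$, where $E\subset Y$ is the prime divisor with local equation $x_1$. The coordinates $x_2,\dots,x_d$ define a full valuation $\bar v$ on $\mathbb C(E)$, and $v(g)=(0,\bar v(g|_E))$ whenever $\operatorname{ord}_Eg=0$.

A form with a simple pole along $E$ can be written $\omega=g\,\theta_x$ with $\operatorname{ord}_Eg=0$. Its residue is $g|_E\,d\log x_2\wedge\dots\wedge d\log x_d$. Therefore
$$v(\omega)=\big(0,\ \bar v(\operatorname{Res}_E\omega)\big).\tag{1}$$

**Step 2: a nef and big divisor.** By (F4), there are integers $m,k\ge1$ and functions $h_0,h_1^\pm,\dots,h_d^\pm\in H^0(mD)$ with
$$v(h_0)=0,\qquad v(h_i^\pm)=\pm ke_i .$$
Let $\Psi$ be the set of all these functions except $h_1^-$.

Pass to a higher resolution $\pi:Y\to X$, replacing $E$ by its strict transform. We can arrange that the map to projective space defined by $\Psi$ is a morphism, and that $E$ together with the divisors of the elements of $\Psi$ has simple normal crossing support. Formula (1) is unaffected. Put
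$$N=-\min_{h\in\Psi}\operatorname{div}_Yh,\qquad L=N/m,$$
where the minimum is taken coefficientwise. These divisors have three properties.

* *$L$ is nef and big.* The set $\Psi$ generates $\mathcal O_Y(N)$. The $d$ ratios $h_i^+/h_0$ have linearly independent values, so they are algebraically independent. Hence the morphism is generically finite.
* *$E$ is not a component of $L$.* Indeed $\operatorname{ord}_Eh\ge0$ for all $h\in\Psi$, with equality for $h_0$.
* *$\pi_*L\le D$.* This holds because $\Psi\subset H^0(mD)$.

**Step 3: lifting.** The functions $h_0$ and $h_i^\pm$, for $i\ge2$, restrict to nonzero elements of $H^0(E,N|_E)$. Their values show that $0$ is interior to the body of $L|_E$ for $\bar v$. By induction, there is a top form $\zeta$ on $E$ with
$$\bar v(\zeta)=0,\qquad \operatorname{div}_E\zeta+\lceil L|_E\rceil\ge0.$$
The normal crossing condition gives $\lceil L|_E\rceil=\lceil L\rceil|_E$. Consider the residue sequence
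$$0\to\omega_Y(\lceil L\rceil)\to\omega_Y(E+\lceil L\rceil)\to\omega_E(\lceil L\rceil|_E)\to0 .$$
By Kawamata–Viehweg vanishing, $\zeta=\operatorname{Res}_E\omega$ for a form $\omega$ with $\operatorname{div}_Y\omega+E+\lceil L\rceil\ge0$. By (1), $v(\omega)=0$.

**Step 4: the form lies in $W$.** Let $Q$ be a prime divisor on $X$. If its strict transform is not $E$, then
$$\operatorname{ord}_Q\omega\ge-\lceil\operatorname{ord}_Q\pi_*L\rceil\ge-\lceil\operatorname{ord}_QD\rceil .$$
If its strict transform is $E$, then $\operatorname{ord}_Q\omega=-1$. Here we use the omitted function $h_1^-$, which gives
$$m\operatorname{ord}_QD\ge-\operatorname{ord}_Qh_1^-=k>0.$$
So $\lceil\operatorname{ord}_QD\rceil\ge1$, and $\omega\in W$.

The final assertions of the theorem follow from (F1) and $S(0)=\{0\}$. ∎

## 4. Proof of Theorem B

### 4.1 Integer-valued concave functions

The next lemma is the non-symmetric form of Thurston's theorem on integer-valued norms [Th]; see also [dlS]. We include a proof.

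**Lemma 3.** *Let $\psi:\mathbb R^n\to\mathbb R$ be concave and positively homogeneous, with $\psi(\mathbb Z^n)\subseteq\mathbb Z$. Then $\psi$ is the minimum of finitely many integral linear forms.*

*Proof.* The function $\psi$ is Lipschitz, and it is differentiable on a dense set. Let $\ell$ be its differential at such a point $z$. By homogeneity,
$$\psi(jz+b)=j\psi(z)+\ell(b)+o(1)\qquad(j\to\infty),$$
uniformly for $b$ in a bounded set. Choose $z_j\in\mathbb Z^n$ with $z_j-jz$ bounded. For every $e\in\mathbb Z^n$,
$$\ell(e)=\lim_{j\to\infty}\big(\psi(z_j+e)-\psi(z_j)\big)\in\mathbb Z .$$
So all differentials are integral. They are bounded by the Lipschitz constant, so only finitely many occur.

Homogeneity gives $\ell(z)=\psi(z)$, and concavity then gives $\ell\ge\psi$. Hence $\psi$ equals the minimum of these finitely many forms on a dense set, and therefore everywhere. ∎

### 4.2 Condition (a) implies (c) and statements 1 and 2

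By Theorem A, condition (a) means that $0\in\operatorname{int}\Delta(-K_X)$.

The intersection of an fs monoid with a sublattice is fs in that sublattice. We may therefore enlarge $\Lambda$ so that $K_X\in\Lambda$. Put $\widetilde M=\Lambda\oplus M$, let $C\subseteq\widetilde M_{\mathbb R}$ be the closed cone spanned by $\Gamma_\Lambda$, and let $\gamma=(-K_X,0)$. Note that $\{D\}\times\Delta(D)\subseteq C$ for all $D\in\Lambda$.

**Claim 1.** *$\gamma\in\operatorname{int}C$.*

We have $\gamma\in C$. Let $\ell$ be a linear form that is nonnegative on $C$ and vanishes at $\gamma$. It suffices to show that $\ell=0$.

Since $\gamma+(0,u)\in C$ for all small $u$, the form $\ell$ vanishes on $M$. Since $-K_X$ is big, for each $D\in\Lambda$ there is $n$ with $H^0(D-nK_X)\ne0$. Hence $\ell(D,0)\ge0$. Applying this to $\pm D$ gives $\ell=0$.

**Claim 2.** *If $z\in\widetilde M\cap\operatorname{int}C$, then $z-\gamma\in\Gamma_\Lambda$.*

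Write $z=(D,u)$. By (F4), every rational $u'$ near $u$ lies in $\Delta(D)$. So $u\in\operatorname{int}\Delta(D)$. Theorem A gives $u\in S(K_X+D)$, which is the claim.

By Claim 1, $\gamma+C\subseteq\operatorname{int}C$. Applying Claim 2 to $z+\gamma$, for $z\in C\cap\widetilde M$, gives
$$\Gamma_\Lambda=C\cap\widetilde M.\tag{2}$$
This proves saturation. It remains to show that $C$ is rational polyhedral.

Since $S(0)=\{0\}$, equation (2) shows that $C\ne\widetilde M_{\mathbb R}$. As $\gamma$ is interior, the function
$$\psi(z)=\max\{t\in\mathbb R: z-t\gamma\in C\}$$
is finite everywhere. It is concave and positively homogeneous, and it satisfies
$$\psi(z+t\gamma)=\psi(z)+t,\qquad C=\{\psi\ge0\},\qquad\operatorname{int}C=\{\psi>0\}.$$

Suppose that $\psi(z)\notin\mathbb Z$ for some $z\in\widetilde M$. After subtracting an integer multiple of $\gamma$, we have $0<\psi(z)<1$. Then $z\in\operatorname{int}C$ but $z-\gamma\notin C$, contradicting Claim 2.

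So Lemma 3 applies, and $\psi=\min_i\ell_i$ for finitely many integral forms $\ell_i$. Thus $C$ is rational polyhedral, and (2) proves (c).

The inequalities $\ell_i(\pm\gamma)\ge\psi(\pm\gamma)=\pm1$ give $\ell_i(\gamma)=1$. The fibre of $C$ over $D\in\Lambda$ is a rational polyhedron containing $\Delta(D)$. By (2), all its rational points lie in $\Delta(D)$. So the fibre equals $\Delta(D)$, which proves statement 2.

For statement 1, choose $\Lambda$ containing $D$ and $K_X$. Equation (2) shows that $\Gamma(D)$ is fs and that $S(D)=\Delta(D)\cap M$. By (F3),
$$S(K_X+D)+\Delta(-K_X)\subseteq\Delta(D).$$
Since $0$ is interior to $\Delta(-K_X)$, this gives $S(K_X+D)\subseteq\operatorname{int}\Delta(D)\cap M$. Theorem A is the reverse inclusion.

The implication (c)⇒(b) is immediate: take $\Lambda=\mathbb ZK_X$ and intersect with a half-space.

### 4.3 Condition (b) implies (a) and statement 3

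We use two-term Riemann–Roch [BHJ, Appendix A]. For an ample Cartier divisor $H$ on a normal projective variety $X'$ of dimension $d$, it states that
$$h^0(nH)=\frac{H^d}{d!}n^d-\frac{K_{X'}\cdot H^{d-1}}{2(d-1)!}n^{d-1}+O(n^{d-2}).\tag{3}$$

**Lemma 4.** *Suppose that $-K_X$ is big and that $R=\bigoplus_{n\ge0}H^0(-nrK_X)$ is finitely generated. Then there is $c>0$ such that, for sufficiently divisible $m$,*
$$h^0(-mK_X)=c\,\big(m^d+\tfrac d2m^{d-1}\big)+O(m^{d-2}).$$

*Proof.* We make the standard passage to the anticanonical model. Replace $r$ by a multiple so that $R$ is generated by $R_1$ and $R_1$ defines a birational map. The section ring $R$ is normal, so $X'=\operatorname{Proj}R$ is a normal variety birational to $X$.

Take a common resolution $\pi:Y\to X$, $\pi':Y\to X'$. Put
$$N=-\min_{0\ne f\in R_1}\operatorname{div}_Yf.$$
Then $N=\pi'^*H$ for a very ample divisor $H$ on $X'$, and $\pi_*N\le-rK_X$. Since $R$ is generated in degree one,
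$$R_n\subseteq H^0(Y,nN)\subseteq H^0(X,-nrK_X)=R_n .$$
Hence $R_n=H^0(Y,nN)=H^0(X',nH)$.

Let $Q$ be a prime divisor on $Y$. Suppose that $Q$ is $\pi$-exceptional, or that the inequality $\pi_*N\le-rK_X$ is strict along $\pi(Q)$. Then $\pi_*(nN+Q)\le-nrK_X$, so $H^0(Y,nN+Q)=H^0(Y,nN)$ for all $n\ge1$.

The inclusion $\mathcal O_{X'}\subseteq\pi'_*\mathcal O_Y(Q)$ therefore induces an equality on global sections after every positive twist by $H$. By Serre's theorem it is an equality of sheaves. So $Q$ is $\pi'$-exceptional.

Consequently, every prime divisor of $X'$ is also a prime divisor of $X$, and along it $H$ and $-rK_X$ have the same coefficient. This says that $H=-rK_{X'}$. Now apply (3) with $m=nr$. ∎

Assume (b). Then $\Delta=\Delta(-K_X)$ is a $d$-dimensional rational polytope, and $S(-mK_X)=m\Delta\cap M$ whenever $r\mid m$. By (F1), sections lifting generators of $\Gamma(-rK_X)$ generate the section ring. So Lemma 4 applies.

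Write
$$\Delta=\{u:\langle n_F,u\rangle\ge-a_F\text{ for all facets }F\},$$
where $n_F$ is the primitive inner normal of $F$ and $a_F\in\mathbb Q$. We will show that every $a_F$ equals $1$.

*First, $a_F\le1$.* Choose a rational point $q$ in the relative interior of $F$, and $e\in M$ with $\langle n_F,e\rangle=1$. For large and divisible $m$, the point $mq+e$ is an interior lattice point of $m\Delta$. By Theorem A,
$$mq+e\in S(-(m-1)K_X)\subseteq(m-1)\Delta.$$
Pairing with $n_F$ gives $-ma_F+1\ge-(m-1)a_F$, that is, $a_F\le1$.

*Second, equality holds on average.* Let $\operatorname{vol}F$ be the $(d-1)$-dimensional volume of $F$ relative to the lattice $n_F^\perp\cap M$. For divisible $m$, Ehrhart's theorem [BR] gives
$$\#(m\Delta\cap M)=(\operatorname{vol}\Delta)\,m^d+\tfrac12\sum_F(\operatorname{vol}F)\,m^{d-1}+O(m^{d-2}).$$
Comparison with Lemma 4 yields $\sum_F\operatorname{vol}F=d\operatorname{vol}\Delta$. The divergence theorem gives $\sum_Fa_F\operatorname{vol}F=d\operatorname{vol}\Delta$, wherever the origin lies. Therefore
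$$\sum_F(1-a_F)\operatorname{vol}F=0.$$

All terms are nonnegative, so every $a_F$ equals $1$. Thus $0\in\operatorname{int}\Delta$, and the vertices of $\Delta^*$ are the primitive vectors $-n_F$. This completes the proof of Theorem B. ∎

## 5. Flag varieties

*Proof of Theorem C.* Let $D_\lambda$ be the divisor of the rational section that trivializes $\mathcal L_\lambda$ on the open cell. The components of the complement of the cell form a basis of the Picard group. So $\lambda\mapsto D_\lambda$ is additive and injective, and $\operatorname{div}\eta=-D_\kappa$.

Choose $f$ with $v(f)=p$. Then $v(\eta/f)=0$, so we may take $K_X=-D_\kappa-\operatorname{div}f$. By (F3),
$$S(K_X+D_\lambda)=p+S(\lambda-\kappa),\qquad\Delta(-K_X)=\Delta(\kappa)-p .$$
The inclusion in part 1 is now Theorem A. Parts 2 and 3 follow from Theorem B with $\Lambda=\{D_\lambda\}$, because $h^0(\mathcal L_\mu)=1$ exactly when $\mu=0$, by the Borel–Weil theorem.

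For the equality in part 1 we use Steinert's reciprocity argument. Suppose that $\mathcal L_\lambda$ is ample and $\Gamma(\lambda)$ is fs. The Ehrhart quasi-polynomial of $\Delta(\lambda)$ agrees with $\chi(\mathcal L_\lambda^m)$ for large $m$, and hence for all $m\in\mathbb Z$. Ehrhart–Macdonald reciprocity [BR, Theorem 4.1], Serre duality and Kodaira vanishing give
$$\#(\operatorname{int}\Delta(\lambda)\cap M)=(-1)^d\chi(\mathcal L_\lambda^{-1})=h^0(\mathcal L_{\lambda-\kappa}).$$
So the inclusion is an equality. ∎

Theorem C gives a necessary and sufficient test for the hypothesis of the main theorem of [FFL]. A *birational sequence* is a sequence of positive roots $\beta_1,\dots,\beta_d$ for which
$$\mathbb A^d\to U^-,\qquad z\mapsto\exp(z_1f_{\beta_1})\cdots\exp(z_df_{\beta_d})$$
is birational. A monomial order then defines a lowest-term valuation $v$ on $G/B$. By [FFL, §10], its global value semigroup is the *essential monoid*.

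**Corollary 5.** *Let $J$ be the Jacobian determinant of this map. The essential monoid is fs if and only if*
$$(1,\dots,1)+v(J)\in\operatorname{int}\Delta(2\rho).$$
*If the sequence enumerates all positive roots, the condition is $(1,\dots,1)\in\operatorname{int}\Delta(2\rho)$.*

*Proof.* We have $\kappa=2\rho$ and $\eta=J\,z_1\cdots z_d\,\theta_z$, which gives $p$. In the second case the map is an isomorphism, so $J$ is constant. ∎

## 6. Proof of Theorem D

Let $(i_1,\dots,i_d)$ be a reduced word, and put $w_j=s_{i_1}\cdots s_{i_j}$. Let $P_i$ denote the minimal parabolic subgroups. The Bott–Samelson variety is
$$Z=P_{i_1}\times^B\dots\times^BP_{i_d}/B.$$
It carries the divisors $Z_k=\{g_k\in B\}$ and the morphisms
$$\mu_j:Z\to G/B,\qquad[g_1,\dots,g_d]\mapsto g_1\cdots g_jB.$$

Let $y_i(t)=\exp(tf_{\alpha_i})$ be the negative simple root subgroups. The map $t\mapsto[y_{i_1}(t_1),\dots,y_{i_d}(t_d)]$ is an open embedding of $\mathbb A^d$, and in this chart $Z_k=\{t_k=0\}$. The horizontal flag is $Z_d\supset Z_d\cap Z_{d-1}\supset\cdots$. Its valuation $v$ selects the lowest monomial, comparing first the exponents of $t_d$, then those of $t_{d-1}$, and so on.

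We identify $\xi\in V(\lambda)^*$ with the section $g\mapsto\xi(gv_\lambda)$ of $\mathcal L_\lambda$, where $v_\lambda$ is a highest weight vector. Let $\tau_\lambda$ be the highest weight coordinate. It equals $1$ on $U^-$, and $\tau_\rho=\prod_i\tau_{\varpi_i}$, where the $\varpi_i$ are the fundamental weights.

By [BK, Proposition 2.2.2], the divisor
$$\partial=Z_1+\dots+Z_d+\operatorname{div}(\mu_d^*\tau_\rho)$$
is anticanonical. A form with divisor $-\partial$ restricts on the chart to a constant multiple of $\theta_t$, so it has value $0$. We may thus take $K_Z=-\partial$.

Let $\sigma_j\in V(\varpi_{i_j})^*$ be the coordinate of the extremal weight $w_j\varpi_{i_j}$. It has no zero on $Bw_jB$. It vanishes on $Bw_{j-1}B$, because
$$w_j\varpi_{i_j}=w_{j-1}\varpi_{i_j}-w_{j-1}\alpha_{i_j}<w_{j-1}\varpi_{i_j}$$
and $B$ does not lower weights. Define rational functions on $Z$ by
$$\phi_j=\mu_d^*(\sigma_j/\tau_{\varpi_{i_j}}),\qquad \chi_j=\mu_j^*(\sigma_j/\tau_{\varpi_{i_j}}).$$

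*Regularity.* The function $\phi_j$ is regular outside $\operatorname{Supp}\partial$. So is $1/\chi_j$: since the word is reduced, $\mu_j$ maps $Z\setminus\bigcup_kZ_k$ into $Bw_jB/B$. Hence, for large $m$, all $\phi_j$ and $1/\chi_j$ lie in $H^0(m\partial)$.

*Values.* On the chart, $\chi_j$ is a polynomial in $t_1,\dots,t_j$ with no zero on $(\mathbb C^\times)^d$. It is therefore a constant times a monomial $t^{a_j}$. It vanishes when $t_j=0$, so the $j$-th entry of $a_j$ is positive. By triangularity, $a_1,\dots,a_d$ are linearly independent.

The polynomial $\phi_j$ becomes $\chi_j$ on setting $t_{j+1}=\dots=t_d=0$. Hence
$$v(\phi_j)=a_j,\qquad v(1/\chi_j)=-a_j .$$

Thus $\Delta(-K_Z)$ contains all the points $\pm a_j/m$, and $0$ is an interior point. In particular $-K_Z$ is big, by (F2). The $Z_k$ form a basis of $\operatorname{Pic}Z$, so Theorem B with $\Lambda=\bigoplus_k\mathbb ZZ_k$ shows that the global semigroup is fs.

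Finally, let $\pi:Z\to X$ be a birational morphism to a normal projective variety. Then $K_X=\pi_*K_Z$, so $H^0(Z,-mK_Z)\subseteq H^0(X,-mK_X)$. Hence (a) holds for $X$ as well. ∎

## 7. Sharpness

In the first two examples, $X=\mathbb P^2$ has affine coordinates $x,y$, and $H$ is the line at infinity. So $H^0(kH)$ is the space of polynomials of degree at most $k$, and the anticanonical class is $3H$.

**Example 1: without saturation, both implications of Steinert's equivalence fail.** Define $t$ by $y=x^2+x^7(1+t)$. Let $v$ be the lexicographic lowest-term valuation on $\mathbb C(x,t)$, with $v(x)=(1,0)$ and $v(t)=(0,1)$.

The quadratic polynomial $q=y-x^2$ has value $(7,0)$. The polynomial
$$q^2-2qxy^3+y^7=x^{14}t^2+O(x^{19})$$
has degree $7$ and value $(14,2)$. So $\Delta(H)$ contains the triangle
$$T=\operatorname{conv}\{(0,0),\ (\tfrac72,0),\ (2,\tfrac27)\}.$$
This triangle has area $\frac12$, so $\Delta(H)=T$ by (F2).

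The cone of each $\Gamma(kH)$ is therefore spanned by three of its elements. The algebra of all lattice points of this cone is a finite module over the subalgebra generated by those three elements. By the Noetherian property, $\Gamma(kH)$ is finitely generated.

The anticanonical body $3T$ has height $\frac67$, so it has no interior lattice point. The body $4T$ has height $\frac87$, and its interior meets the line at height $1$ in the interval $(7,\frac{35}4)$. So the non-anticanonical body $4T$ has exactly one interior lattice point, namely $(8,1)$.

**Example 2: saturation alone is not enough, and "interior" is essential.** Let $c=y^2-x^2-x^3$. Let $b$ be one of the two points above the node in the normalization of the cubic $\{c=0\}$. For a polynomial $c^jg$ with $c\nmid g$, put $v(c^jg)=(j,\operatorname{ord}_bg)$.

For $n\geq 1$, polynomials of degree at most $n$ restrict to a $3n$-dimensional space of sections of a line bundle of degree $3n$ on the normalization. Any such section vanishing at $b$ also vanishes at the other point above the node. So the orders at $b$ are exactly $0,1,\dots,3n-1$. Therefore
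$$\Gamma(H)=\{(m,j,k):j\ge0,\ 0\le k<3(m-3j)\}\ \cup\ \{(3j,j,0):j\ge0\}.$$
This semigroup is saturated. It is not finitely generated, because its cone is not closed. The same holds for $\Gamma(3H)$.

The body $\Delta(3H)=\operatorname{conv}\{(0,0),(1,0),(0,9)\}$ has no interior lattice point. The form $dx\wedge dy/c$ has value $0$, since its residue has a simple pole at $b$. So $p=(1,0)$. Thus $p$ can lie in $\Delta(\kappa)$, and can even be the value of an anticanonical section, without $\Gamma(\kappa)$ being fs.

**Example 3: in (b), the anticanonical class cannot be replaced by an arbitrary ample class.** On $\mathbb P^1\times\mathbb P^1$, with affine coordinates $x,y$, let $q=y-x^2$. For $q\nmid g$, put $v(q^jg)=(j,\operatorname{ord}_{x=0}g(x,x^2))$.

In bidegree $\lambda=(2,1)$, the values are $(1,0)$ and $(0,0),\dots,(0,4)$. Their $m$-fold sums are all $(j,k)$ with $0\le j\le m$ and $0\le k\le4(m-j)$. There are $(m+1)(2m+1)=h^0(\mathcal L_\lambda^m)$ of these, so $\Gamma(\lambda)$ is fs.

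On the other hand, a nonzero polynomial of bidegree at most $(2m,2m)$ is not divisible by $q^{m+1}$. So $\Delta(\kappa)\subseteq[0,1]\times\mathbb R$ has no interior lattice point. By Theorem B, $\Gamma(\kappa)$ is not fs.
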